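# How Close to Optimal is Assortment Optimization?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A retailer with fixed-price substitute items can post an assortment, or it can ask for the buyer's ranking and allocate by lottery. Ma (2023) showed that lotteries add nothing under MNL, Markov Chain and some related choice models, and that their advantage is unbounded in general unless P=NP. This leaves open the basic model of discrete choice, in which the items and the outside option have independent utilities with arbitrary distributions.

We prove that in every such model an assortment earns at least half the revenue of the optimal ordinal incentive-compatible mechanism. If the outside option is deterministic, the guarantee rises to 0.81, and it cannot be raised to 0.829. Exact optimality turns out to characterize logit: among additive models with i.i.d. noise, assortments are always optimal if and only if the noise is Gumbel.

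We also determine the order of the worst-case gap without independence, using explicit instances and no complexity assumption. With $n$ items it is $\Theta(n/\log n)$ if the buyer may report any ranking, and $\Theta(n)$ if reports are confined to the support of the prior. Finally, with many buyers and limited inventory, sequential assortments earn a third of the optimal Bayesian incentive-compatible revenue under independent utilities.

## 1. Introduction

Assortment optimization takes the selling method as given: the retailer displays some products, and the buyer takes a favorite or leaves. Ma (2023) asked whether this method is the right one. He compared it with all incentive-compatible lotteries over the same items at the same prices, and proved that it is optimal for the Multi-Nomial Logit (MNL) and Markov Chain choice models.

MNL is obtained by giving each alternative an independent Gumbel utility. The Gumbel law is chosen for convenience, and a retailer has little reason to believe in it. Gaussian noise gives the independent probit model, negative exponential noise gives the exponomial model, and different items may well have different laws. Does the case for assortments survive such changes? Exact optimality does not.

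**Example 1 (Suboptimality under Independent Utilities).** The outside option has utility 0. Item $A$ has price 2 and a utility uniform on $\{-2,2\}$. Three cheap items have price 1 and utilities uniform on $\{-1,1,3\}$. All utilities are independent. Offering $A$ with $m$ cheap items earns $1+\frac12\big((2/3)^m-(1/3)^m\big)$, and an assortment without $A$ earns at most 1. The best assortment therefore earns **63/54**.

Now draw $i$ uniformly from $\{1,2\}$. Go down the buyer's acceptable items, and sell $A$ or the $i$'th cheap item, whichever is met first. This lottery is incentive-compatible, by Proposition 1(b) below. It earns 61/54 when $i=1$ and 67/54 when $i=2$, for an average of **64/54**. ∎

This paper bounds how large such an advantage can be, with and without independence.

### 1.1 Formulation of Mechanism Design Problem

We use Ma's formulation. The buyer reports a ranked list of the items preferred to the outside option. The mechanism randomly assigns at most one item from that list, at its fixed price. For every $k$, a truthful report must maximize the chance of receiving one of the buyer's top $k$ items. Such mechanisms are called IC, and the deterministic ones are exactly the assortments. We write $\mathsf{OPT}^S$ for the best revenue of an assortment and $\mathsf{OPT}^x$ for the best revenue of an IC mechanism.

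### 1.2 Description of Results

Our main result, in **Section 3**, is that $\mathsf{OPT}^S\ge\frac12\mathsf{OPT}^x$ whenever utilities are independent. It makes no assumption on the prices, the number of items, or the shapes of the distributions.

A seller who observes the buyer's list can earn $\Omega(n)\cdot\mathsf{OPT}^S$ in this model, so the proof has to use incentive compatibility. We reveal the items in decreasing order of utility and view a mechanism as a stopping rule. Incentive compatibility implies that once the rule is willing to stop on an item, it remains willing. We bound the value of such a rule separately on each sample path.

In **Section 4** we raise the guarantee to 0.81 for a deterministic outside option, and show that 0.829 is impossible. This requires a new argument, because Ma's stopping relaxation loses a full factor of 2 on these instances. In **Section 5** we show that MNL is the only additive model with i.i.d. noise for which assortments are always exactly optimal. In **Section 6** we drop independence. Ma asked for explicit instances with an unbounded gap; we give such instances, together with upper bounds of the same order.

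| Buyer's utilities | Worst-case $\mathsf{OPT}^x/\mathsf{OPT}^S$ |
|---|---|
| Additive i.i.d. noise | 1 if and only if the noise is Gumbel |
| Independent, deterministic outside option | between 1.207 and 1.235 |
| Independent | at most 2 |
| Arbitrary, any list may be reported | $\Theta(n/\log n)$ |
| Arbitrary, only lists in the support may be reported | $\Theta(n)$ |

We do not determine the exact constants in the second and third rows. **Appendix A** extends the guarantees to multiple buyers competing for limited inventory.

### 1.3 Relation to Existing Areas of Literature

**Assortment optimization.** The closest work is Ma (2023), from which we take the model and the representation of mechanisms by set functions. Outside his sufficient condition, his guarantees restrict either the mechanism (to be budget-additive) or the length of the lists. Our results restrict neither.

Under independent utilities, Aouad et al. (2023) treat the exponomial model, and Khodabakhsh et al. (2024) analyze threshold policies. Bowers et al. (2025) prove NP-hardness and give a polynomial-time approximation scheme for general independent utilities. The benchmark in these papers is the best deterministic menu. Our theorems show that an approximately optimal assortment also approximates the best mechanism.

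**Prophet inequalities.** Gallego and Berbeglia (2022) show that assortments earn half the revenue of a clairvoyant seller when utilities are independent and the outside option is deterministic. To our knowledge, this was the best guarantee against mechanisms in that case, and no constant was known for a general random outside option. Our Lemma 1 borrows the split of a reward into a threshold and an excess from the proof of the prophet inequality (Samuel-Cahn 1984).

**Bayesian mechanism design.** When the seller also sets prices, lotteries beat item pricing for a unit-demand buyer by at most a constant factor under independent values (Chawla et al. 2015). Under correlated values the factor is unbounded (Briest et al. 2015). With many buyers, sequential pricing is approximately optimal (Chawla et al. 2010). We establish counterparts of all three results for fixed prices. The positive results in that literature compare to a single-parameter auction whose payments vary with the bids, which has no direct counterpart here.

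## 2. Problem Definition and Arrival Times

The items are $N=\{1,\ldots,n\}$, with prices $r_j\ge0$. A *list* $\ell$ is an ordered subset of $N$, and $\ell_{1:k}$ denotes its first $k$ items. The buyer's list has distribution $p$. Facing an assortment $S$, the buyer purchases the first item of $S$ on the list, if there is one. The expected revenue is $\mathsf{REV}[S]$, and $\mathsf{OPT}^S=\max_S\mathsf{REV}[S]$.

**Definition 1 (IC Mechanism).** Let $\mathcal L$ be a set of permitted reports that contains the support of $p$. A mechanism specifies probabilities $x_j(\ell)\ge0$ for $\ell\in\mathcal L$ and $j\in\ell$, with $\sum_{j\in\ell}x_j(\ell)\le1$. It is *IC* if
$$\sum_{j\in\ell_{1:k}}x_j(\ell)\ \ge\sum_{j\in\ell_{1:k}\cap\ell'}x_j(\ell')\qquad\forall\,\ell,\ell'\in\mathcal L,\ k\le|\ell|.\tag{1}$$
$\mathsf{OPT}^x$ is the maximum of $\sum_\ell p(\ell)\sum_{j\in\ell}r_jx_j(\ell)$ over IC mechanisms.

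All results before Section 6 hold for every choice of $\mathcal L$.

**Proposition 1 (from Ma 2023, Propositions 2 and 10).**

(a) *For every IC mechanism there is an increasing $f:2^N\to[0,1]$, with $f(\emptyset)=0$, such that $x_{\ell_k}(\ell)=f(\ell_{1:k})-f(\ell_{1:k-1})$ for all $\ell\in\mathcal L$ and $k\le|\ell|$.*

(b) *Every increasing submodular $f:2^N\to[0,1]$ defines an IC mechanism through this formula. If $\mathcal L$ contains all lists, then the function in (a) is submodular.*

We write $\mathsf{REV}[f]$ for the revenue of the allocation given by this formula, whether or not it is IC.

### 2.1 Independent Utilities as Arrival Times

**Definition 2 (Independent Utilities).** The buyer has independent real-valued utilities $u_0,u_1,\ldots,u_n$. The list consists of the items with $u_j>u_0$, in decreasing order of utility.

We take $u_1,\ldots,u_n$ to be atomless, while $u_0$ is arbitrary. This covers distributions with atoms when ties are broken by a fixed priority. Indeed, one can stretch the utility axis and spread each atom of each item over its own interval, without changing the list distribution.

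Call $T_j=-u_j$ the *arrival time* of $j$, so that the list records the items arriving before $T_0$. For $j\in N$ define
$$F_j(t)=\Pr[T_j\le t],\qquad \Lambda_j(t)=-\ln(1-F_j(t)),\qquad R_j(t)=r_j\Pr[T_0>t].$$
The *reward* $R_j$ is non-negative and non-increasing. The measure $d\Lambda_j$ lives on $\{t:F_j(t)<1\}$ and satisfies $(1-F_j)\,d\Lambda_j=dF_j$. With $\sigma_S=\prod_{j\in S}(1-F_j)$, independence gives
$$\mathsf{REV}[S]=\sum_{j\in S}\int R_j\,\sigma_S\,d\Lambda_j,\qquad -d\sigma_S=\sigma_S\sum_{j\in S}d\Lambda_j.\tag{2}$$

Let $H_t=\{i\in N:T_i<t\}$. For $f$ as in Proposition 1(a), the *acceptance probability* of item $j$ at time $t$ is
$$a_j(t)=\mathbb E\big[f(H_t\cup\{j\})-f(H_t\setminus\{j\})\big].$$
It satisfies
$$\mathsf{REV}[f]=\sum_j\int R_j\,a_j\,dF_j,\tag{3}$$
$$\sum_j\int_{-\infty}^t a_j\,dF_j=\mathbb E[f(H_t)],\tag{4}$$
$$(1-F_j(t))\,a_j(t)=\mathbb E\big[f(H_t\cup\{j\})-f(H_t)\big].\tag{5}$$
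Here (3) follows by conditioning on $T_j$, and (4) by telescoping the increments of $f$. Identity (5) holds because the event $j\notin H_t$ is independent of $H_t\setminus\{j\}$.

### 2.2 Discussion of Modeling Assumptions

One might hope to compete with a stronger benchmark than Definition 1. Two candidates are a clairvoyant seller, and mechanisms that are truthful only in expected cardinal utility. Independence gives no constant guarantee against either.

**Example 2 (Stronger Benchmarks).** Let $r_j=2^j$, and let $u_j=-(4n)^j$ deterministically. For $k=1,\ldots,n$, let $u_0=-(4n)^{k+1}/2$ with probability $2^{-k}$, and otherwise let $u_0=0$. Type $k$ has list $(1,\ldots,k)$. An assortment whose cheapest item is $i$ earns $2^i\sum_{k\ge i}2^{-k}\le2$, whereas a clairvoyant earns $n$.

Now offer a menu whose $j$'th entry sells item $j$ with probability $(n+j)/(2n)$. Relative to the outside option, type $k$ gains $(1-\frac1{2n})|u_0|$ from item $k$. It gains less than $|u_0|$ from cheaper items, and loses from more expensive ones. Since $(n+k)(1-\frac1{2n})\ge n+k-1$, an expected-utility maximizer of type $k$ selects entry $k$. The menu is ex-post individually rational and earns at least $n/2$. ∎

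## 3. Assortments are Approximately Optimal for Independent Utilities

**Theorem 1.** *If the utilities are independent, then $\mathsf{OPT}^S\ge\frac12\mathsf{OPT}^x$ for all item prices.*

**Intuition.** A mechanism is a mixture of stopping rules. Under such a rule, each item becomes acceptable at some time and stays acceptable until the rule stops. Instead of counting the one sale that occurs, we credit every acceptable item continuously, at its hazard rate. The expectation is unchanged, and each sample path becomes a deterministic object: a family of time intervals with a common right endpoint.

An assortment cannot delay the start of an interval. However, rewards are non-increasing, so an item that beats a threshold late also beats it early. The next lemma turns this into a bound.

**Lemma 1 (Common Horizon).** *Let $\theta=\mathsf{OPT}^S$. Fix $\tau\in\mathbb R$ and a set $U$ of items with $F_j(\tau)<1$. For any intervals $I_j=(t_j,\tau]$ with $-\infty\le t_j\le\tau$,*
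$$\sum_{j\in U}\int_{I_j}(R_j-\theta)\,d\Lambda_j\ \le\ \theta.$$

*Proof.* Let $S$ consist of the $j\in U$ whose integral is positive, and put $g_j(t)=\int_{-\infty}^t(R_j-\theta)\,d\Lambda_j$.

Take $j\in S$. Then $R_j>\theta$ somewhere in $I_j$, and hence everywhere before $I_j$. So $g_j(\tau)\ge\int_{I_j}(R_j-\theta)\,d\Lambda_j>0$. Since $R_j$ is non-increasing, $g_j$ first rises from 0 and then possibly falls. Therefore $g_j\ge0$ on all of $(-\infty,\tau]$. Integrating by parts,
$$\int_{-\infty}^\tau(R_j-\theta)\,\sigma_S\,d\Lambda_j=\sigma_S(\tau)g_j(\tau)+\int_{-\infty}^\tau g_j\,(-d\sigma_S)\ \ge\ \sigma_S(\tau)g_j(\tau).$$
Now discard the sales after time $\tau$ in (2), and write $R_j=\theta+(R_j-\theta)$. This gives
$$\theta\ \ge\ \mathsf{REV}[S]\ \ge\ \theta\,(1-\sigma_S(\tau))+\sigma_S(\tau)\sum_{j\in S}g_j(\tau).$$
Since $\sigma_S(\tau)>0$, we obtain $\sum_{j\in S}g_j(\tau)\le\theta$, which implies the lemma. ∎

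*Proof of Theorem 1.* Let $f$ be as in Proposition 1(a). We have $f=\int_0^1\mathbb 1[f>y]\,dy$, and $\mathsf{REV}[f]$ is linear in $f$. It therefore suffices to prove $\mathsf{REV}[f]\le2\theta$ when $f$ is increasing and boolean, with $f(\emptyset)=0$ and $f(N)=1$.

Let $T$ be the arrival time at which $f$ switches to 1, so that $f(H_t)=0$ exactly when $t\le T$. Define the random set
$$I_j=\{t: f(H_t\cup\{j\})-f(H_t)=1\}=\{t\le T:f(H_t\cup\{j\})=1\}.$$
Because $f$ is increasing, $I_j$ is either empty or an interval $(t_j,T]$. If it is non-empty, then $j\notin H_T$, so $F_j(T)\le F_j(T_j)<1$ almost surely. Lemma 1 thus applies on almost every sample path, with $\tau=T$:
$$\sum_j\int_{I_j}R_j\,d\Lambda_j\ \le\ \theta+\theta\sum_j\int_{I_j}d\Lambda_j.\tag{6}$$

By (5), $\Pr[t\in I_j]=(1-F_j(t))\,a_j(t)$. Tonelli's theorem then gives $\mathbb E\int_{I_j}\varphi\,d\Lambda_j=\int\varphi\,a_j\,dF_j$ for every measurable $\varphi\ge0$. By (3), the left side of (6) has expectation $\mathsf{REV}[f]$. By (4), the sum on the right has expectation 1. Hence $\mathsf{REV}[f]\le2\theta$. ∎

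For a mixture of $K$ customer segments, each with independent utilities, applying the theorem to each segment bounds the gap by $2K$.

## 4. A Nearly Tight Guarantee for a Deterministic Outside Option

Suppose the buyer has independent values for the items, and leaving is worth zero. This is the standard unit-demand buyer of mechanism design, and here assortments do much better.

**Theorem 2.** *If the utilities are independent and $u_0$ is deterministic, then $\mathsf{OPT}^S\ge0.81\cdot\mathsf{OPT}^x$ for all item prices. In fact, for every IC mechanism there is a random assortment that sells each item with at least $0.81$ times the mechanism's probability of selling it.*

**Proof sketch.** We use a consequence of (1) that played no role in Theorem 1: the acceptance probability $a_j(t)$ is non-increasing in $t$. A mechanism that sells an item when it arrives late must also sell it when it arrives early, and those early sales displace other items.

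We include items independently, with probabilities tuned by a fixed point so that each item sells 0.81 times as often as in the mechanism. This is in the spirit of the market-share inversion of Berry (1994). The tuning fails only if some item is always included and still sells too rarely. We exclude this by showing that, at every time, the assortment is at least 0.81 times as likely as the mechanism to have sold nothing yet. The full proof is in Appendix B.

Our negative results use one premium item and many interchangeable ones.

**Lemma 2 (Premium and Generic Items).** *Consider an item $A$ with price $r_A$, and $n$ generic items with price $r_B\le r_A$ and arrival times uniform on $[0,1]$. Suppose all arrival times are independent and $\Pr[T_A=T_0]=0$. Define*
$$\psi(t)=r_A\Pr[T_A<\min\{t,T_0\}]+r_B\Pr[t<\min\{T_A,T_0\}].$$
*Let $Q_m$ be the minimum of $m$ independent uniform variables on $[0,1]$, with $Q_0=\infty$. Then for every $q\in(0,1]$,*
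$$\mathsf{OPT}^S\le\sup_{m\ge0}\mathbb E[\psi(Q_m)]\qquad\text{and}\qquad\liminf_{n\to\infty}\mathsf{OPT}^x\ge\frac1q\int_0^q\psi(t)\,dt.$$

Thus a lottery can make the time of the generic sale uniform on an interval, while an assortment is limited to the law of a minimum.

**Proposition 2.** *Consider independent utilities with a deterministic outside option.*

(a) *The ratio $\mathsf{OPT}^S/\mathsf{OPT}^x$ can be less than any constant exceeding $2\sqrt2-2\approx0.8284$.*

(b) *For increasing boolean $f$, the ratio $\mathsf{REV}[f]/\mathsf{OPT}^S$ can be arbitrarily close to 2.*

Lemma 2 and Proposition 2 are proved in Appendix B. Part (b) shows that the analysis in Section 3 is tight for the stopping relaxation.

## 5. Exact Optimality Characterizes MNL

**Definition 3 (Additive Model with Noise $G$).** Let $G$ be a continuous distribution function whose support is an interval, possibly unbounded. An *instance with noise $G$* has utilities $u_j=\mu_j+\varepsilon_j$ for $j=0,\ldots,n$, where the $\varepsilon_j$ are i.i.d. with law $G$. The number of items, the constants $\mu_j$ and the prices are arbitrary.

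**Theorem 3.** *The equality $\mathsf{OPT}^S=\mathsf{OPT}^x$ holds for all instances with noise $G$ if and only if $G$ is a Gumbel distribution. For every other $G$, some instance has a budget-additive mechanism that strictly beats every assortment.*

The "if" direction is Ma's result for MNL. The converse shows that his result extends to neither the probit nor the exponomial model. It parallels the theorem of Yellott (1977), which singles out Gumbel noise through Luce's choice axiom.

**Proof sketch.** Generic items take buyers from the outside option, which helps the seller, and from the premium item, which hurts. If the helpful effect is concentrated earlier than the harmful one, the sharp cutoff in Lemma 2 makes a lottery strictly better. If it is concentrated later, we exchange the utilities of the premium item and the outside option. So the two effects must be proportional at all times, and this forces $G$ to be Gumbel. The full proof is in Appendix C.

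## 6. Tight Revenue Gaps for General List Distributions

Without independence, the worst case depends on which reports the buyer may make.

**Theorem 4.** *Consider the supremum of $\mathsf{OPT}^x/\mathsf{OPT}^S$ over all prices and list distributions on $n$ items.*

(a) *If $\mathcal L$ contains all lists, the supremum lies between $\dfrac{n}{10\lceil\log_2(n+1)\rceil}$ and $\displaystyle\sum_{k=1}^n\frac{e}{\ln(k+1)}$. Hence it is $\Theta(n/\log n)$.*

(b) *If $\mathcal L$ is the support of the distribution, the supremum lies between $\lfloor n/2\rfloor/4$ and $n$.*

The proof is in Appendix D. As in Aouad et al. (2018) and Ma (2023), the bad instances use geometrically increasing prices, with each list ending in its one valuable item. In (a) the lists come from hyperplanes of a binary vector space of dimension $O(\log n)$, and $f$ is the normalized rank function. The vectors are the parity-check columns of a BCH code (Bose and Ray-Chaudhuri 1960). The upper bound shows that submodularity forces the logarithmic loss.

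Assortments are the integer solutions of Ma's mechanism design LP. Part (b) therefore also shows that the integrality gap of this LP is $\Theta(n)$.

## 7. Summary and Future Questions

Within additive i.i.d. models, exact optimality of assortments is special to logit. Approximate optimality is far more robust: it holds whenever utilities are independent. Under general correlation, the worst-case guarantee is within a logarithmic factor of the trivial one obtained by offering a single item.

The main remaining question is the exact constant under independence. We know of no instance in which a random outside option makes assortments worse than the worst deterministic case. It would also be useful to know which forms of correlation preserve a constant gap. Natural candidates are nests with arbitrary common shocks, and a random price coefficient.

## Appendix A. Extension to Multiple Buyers

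In Ma's multi-buyer formulation, there is one copy of each item, and $m$ buyers draw their lists independently. A mechanism is Bayesian incentive-compatible (BIC) if each buyer's allocation, averaged over the other buyers' lists, is IC.

**Corollary 1.** *Suppose every buyer has independent utilities. In any fixed order of the buyers, offering assortments sequentially earns at least $1/3$ of the optimal BIC revenue. If all outside options are deterministic, the fraction exceeds $0.44$.*

*Proof.* We use a price recursion in the style of Rusmevichientong et al. (2020). Start with $\rho^1_j=r_j$. Let $S_i$ be an optimal assortment for buyer $i$ when the seller's rewards are $\rho^i$. Let $P_{ij}$ be the probability that $i$ chooses $j$ from $S_i$, and set $\rho^{i+1}_j=(1-P_{ij})\rho^i_j$. Define
$$V_j=r_j-\rho_j^{m+1}=\sum_iP_{ij}\rho^i_j=r_j\Big(1-\prod_i(1-P_{ij})\Big).$$
Offer buyer $i$ the unsold items of $S_i$. If $j$ is still unsold, then $i$ buys it with probability at least $P_{ij}$. So the revenue is at least $\sum_jV_j$.

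Let a BIC mechanism sell $j$ to $i$ with overall probability $x_{ij}$. Then $\sum_ix_{ij}\le1$, and $r_j\le V_j+\rho^i_j$ for every $i$. Applying Theorem 1 to each buyer with rewards $\rho^i$,
$$\sum_{i,j}r_jx_{ij}\le\sum_jV_j+\sum_{i,j}\rho^i_jx_{ij}\le\sum_jV_j+2\sum_{i,j}\rho^i_jP_{ij}=3\sum_jV_j.$$
With Theorem 2, the factor 3 becomes $1+1/0.81<1/0.44$. ∎

## Appendix B. Proofs from Section 4

*Proof of Theorem 2.* Normalize $T_0=0$, and delete the items with $F_j(0)=0$, which never appear on a list. Let $c=0.81$. Given an IC mechanism, define
$$X_j(t)=\int_{-\infty}^ta_j\,dF_j,\qquad s(t)=1-\sum_jX_j(t).$$
The mechanism sells $j$ with probability $X_j(0)$. By (4), (5) and $f\le1$,
$$(1-F_j(t))\,a_j(t)\le s(t).\tag{7}$$

**Step 1: The mechanism sells early.** Draw two independent copies $T_j,T_j'$ of the arrival time of $j$, keeping the other arrival times common. The two resulting lists $\ell,\ell'$ lie in the support almost surely. Suppose $T_j<T_j'<0$, and let $H$ be the set of items ahead of $j$ on $\ell$. Both lists begin with $H$, so both receive an item of $H$ with probability $f(H)$. Constraint (1) for the prefix $H\cup\{j\}$ of $\ell$ then gives $x_j(\ell)\ge x_j(\ell')$.

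Averaging over the other arrival times, $a_j(w)\ge a_j(w')$ for $(F_j\times F_j)$-almost all $w<w'<0$. Integrating over $w\le t<w'<0$ yields
$$X_j(t)\ge X_j(0)\,F_j(t)/F_j(0)\qquad\forall t\le0.\tag{8}$$

**Step 2: The random assortment.** Include each item $j$ independently with probability $z_j$. Then $j$ is sold with probability
$$y_j(z)=z_j\int_{-\infty}^0\prod_{i\ne j}(1-z_iF_i)\,dF_j.$$
Consider the continuous map on $[0,1]^n$ whose $j$'th coordinate is $z_j+cX_j(0)-y_j(z)$, truncated to $[0,1]$. By Brouwer's theorem it has a fixed point $z$. Since $y_j=0$ when $z_j=0$, this point satisfies
$$y_j\le cX_j(0)\ \text{ for all } j,\quad\text{with equality whenever }z_j<1.\tag{9}$$

Let $m=-\ln(1-c)$, $M_j=-\ln(1-z_jF_j)$ and $M=\sum_jM_j$. The assortment has sold nothing by time $t\le0$ with probability $e^{-M(t)}$. Moreover $y_j=\int_{-\infty}^0e^{-M}dM_j$, and $e^{-M(0)}=1-\sum_jy_j\ge1-c$. In particular $M(0)\le m$. We claim that
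$$e^{-M(t)}\ge c\,s(t)\qquad\forall t\le0.\tag{10}$$
Given (10), inequality (7) shows that every item with $z_j=1$ has
$$y_j=\int_{-\infty}^0\frac{e^{-M}}{1-F_j}\,dF_j\ge c\int_{-\infty}^0a_j\,dF_j=cX_j(0).$$
Together with (9), this proves the theorem.

**Step 3: Rewriting the claim.** Fix $t\le0$ and put $b=M(t)$. The function $w\mapsto-\ln(1-z_jw)$ is convex and vanishes at 0. Hence $M_j(t)/M_j(0)\le F_j(t)/F_j(0)$ when $z_j>0$. By (8) and (9),
$$c\,s(t)\le c-\sum_{j:z_j>0}y_j\frac{M_j(t)}{M_j(0)}.\tag{11}$$

Define a random pair $(J,V)$ as follows. For each item $j$ and Borel set $B$, let
$$\Pr[J=j,\,V\in B]=\frac1m\int_{-\infty}^0\mathbb 1[M(w)\in B]\,dM_j(w).$$
With the remaining probability, let $J=0$ and let $V$ be uniform on $(M(0),m]$. Since $M$ is continuous, $V$ is uniform on $[0,m]$.

Put $Z=e^{-V}$ and $Y=\mathbb 1[V>b]$. For an item with $z_j>0$,
$$m\,\mathbb E\big[Z\,\mathbb 1[J=j]\big]=y_j,\qquad\mathbb E[Y\mid J=j]=1-M_j(t)/M_j(0).$$
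Also $m\,\mathbb E[Z\,\mathbb 1[J=0]]=e^{-M(0)}-e^{-m}=c-\sum_jy_j$, and $Y=1$ when $J=0$. The right side of (11) therefore equals $m\,\mathbb E\big[Z\,\mathbb E[Y\mid J]\big]$.

**Step 4: Proving the claim.** If $P$ is an orthogonal projection, then $2P-I$ is an isometry. So $2\langle\xi,P\zeta\rangle\le\langle\xi,\zeta\rangle+\|\xi\|\|\zeta\|$, which is a form of Buzano's inequality. Apply it to $Z-\mathbb EZ$ and $Y-\mathbb EY$, with $P=\mathbb E[\,\cdot\mid J]$. This gives
$$2\,\mathbb E\big[Z\,\mathbb E[Y\mid J]\big]\le\mathbb E[Z]\,\mathbb E[Y]+\mathbb E[ZY]+\sqrt{\operatorname{Var}Z\cdot\operatorname{Var}Y}.$$
Let $q=\mathbb EY=1-b/m$. We have $m\,\mathbb EZ=c$, $m\,\mathbb E[ZY]=e^{-b}-(1-c)$, and $\operatorname{Var}Y\le1/4$. Since $1.66<m<1.6608$,
$$m^2\operatorname{Var}Z=\tfrac m2\big(1-(1-c)^2\big)-c^2<0.1444=4(1-c)^2.$$
Substituting these into (11) gives $2c\,s(t)\le cq+e^{-b}$. Finally, the inequality $e^w\ge ew$ gives
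$$e^{-b}=(1-c)e^{mq}\ge(1-c)\,e\,m\,q\ge0.85\,q\ge cq.$$
Hence $c\,s(t)\le e^{-b}$, which is (10). ∎

*Proof of Lemma 2.* Adding a most expensive item never lowers an assortment's revenue, so some optimal assortment contains $A$. With $m$ generic items, it earns $\mathbb E[\psi(Q_m)]$.

For the second bound, let $k=\lceil qn\rceil$ and
$$f(H)=\min\{1,\ \mathbb 1[A\in H]+|H\setminus\{A\}|/k\}.$$
This function is budget-additive, hence submodular, so it defines an IC mechanism. It is the average over $i=1,\ldots,k$ of the boolean functions $\mathbb 1[A\in H\text{ or }|H\setminus\{A\}|\ge i]$. Its revenue is therefore $\frac1k\sum_{i\le k}\mathbb E[\psi(U_{(i)})]$, where $U_{(i)}$ is the $i$'th generic arrival time. The average of the laws of $U_{(1)},\ldots,U_{(k)}$ converges weakly to the uniform law on $[0,q]$. Since $\psi$ is bounded and has countably many discontinuities, the revenue converges to $\frac1q\int_0^q\psi$. ∎

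*Proof of Proposition 2.* We use Lemma 2 with $r_B=1$ and small $\eta,\epsilon>0$.

(a) Let $T_0=\eta$ and $v=2\sqrt2-2$. Item $A$ has price $v/\epsilon$. It arrives at time $\eta/2$ with probability $\epsilon$, and otherwise after $T_0$. Then $\psi(t)$ is within $\epsilon$ of $\mathbb 1[t<\eta]+v\,\mathbb 1[t>\eta/2]$. Taking $q=\eta$, mechanisms earn at least $1+v/2-\epsilon$ in the limit. Assortments earn at most
$$\epsilon+\sup_{m\ge0}\big\{1-(1-\eta)^m+v(1-\eta/2)^m\big\}.$$
Put $y=(1-\eta/2)^m$. Then $(1-\eta)^m=y^\kappa$, where $\kappa=\ln(1-\eta)/\ln(1-\eta/2)$ tends to 2 as $\eta\to0$. In the limit, the supremum is at most $\max_y(1-y^2+vy)=1+v^2/4$. Finally, $(1+v^2/4)/(1+v/2)=2\sqrt2-2$.

(b) Let $T_0=1$. Item $A$ has price $1/\epsilon$. It arrives at time $1-\eta$ with probability $\epsilon$, and otherwise after $T_0$. Every assortment earns at most $1+\eta$. Let $f(H)=1$ when $H$ contains $A$ or contains all generic items, and $f(H)=0$ otherwise. Then $\mathsf{REV}[f]=\mathbb E[\psi(U_{(n)})]$, which tends to $2-\epsilon$. ∎

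## Appendix C. Proofs from Section 5

*Proof of Theorem 3.* Gumbel noise generates the MNL list distribution, for which $\mathsf{OPT}^S=\mathsf{OPT}^x$ (Ma 2023, Theorem 1). Conversely, suppose that no budget-additive mechanism beats the best assortment on any instance with noise $G$.

**Two instances.** Fix $\delta>0$ smaller than the length of the support of $G$. Consider $n$ generic items with $\mu=\delta$, an alternative $C$ with $\mu=\delta$, and an alternative $D$ with $\mu=0$. Measure time by $t=1-G(u-\delta)$, which almost surely preserves the ranking. The arrival times of $C$ and of the generic items are then uniform on $[0,1]$. The function $K(t)=\Pr[T_D>t]$ is continuous and positive on $[0,1)$, has $K(0)=1$, and satisfies
$$K(1-G(u-\delta))=G(u)\qquad\text{whenever }0<G(u-\delta)<1.\tag{12}$$

For $t\in[0,1]$, define the continuous functions
$$\alpha(t)=\Pr[T_C<\min\{t,T_D\}]=\int_0^tK(w)\,dw,$$
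$$\beta(t)=\Pr[T_D<\min\{t,T_C\}]=-\int_0^t(1-w)\,dK(w).$$
The numbers $\alpha(1)$ and $\beta(1)$ are positive and sum to 1. Let $h=\beta(1)\alpha-\alpha(1)\beta$, so that $h(0)=h(1)=0$. We apply Lemma 2 in two ways, both with $r_A=1$.

- If $C$ is the premium item, $D$ is the outside option and $r_B=\alpha(1)$, then $\psi=\alpha+r_B(1-\alpha-\beta)=r_B+h$.
- If $D$ is the premium item, $C$ is the outside option and $r_B=\beta(1)$, then $\psi=\beta+r_B(1-\alpha-\beta)=r_B-h$.

In both cases $\psi(\infty)=r_B$.

**The function $h$ vanishes.** Suppose it does not. Then $\bar h(q)=\frac1q\int_0^qh$, with $\bar h(0)=0$, is continuous and not identically zero. If necessary, pass to the second instance and replace $h$ by $-h$, so that $\eta=\max\bar h$ is positive. By Lemma 2 and its proof, budget-additive mechanisms approach revenue $r_B+\eta$.

We show that assortments stay bounded away from this value. With no generic item, the revenue is $r_B$. With $m\ge1$ generic items, it is $r_B+\mathbb E[h(Q_m)]$.

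- For $m=1$, we have $\mathbb E[h(Q_1)]=\bar h(1)<\eta$. Otherwise $\bar h$ would be maximized at 1, although its left derivative there is $h(1)-\bar h(1)=-\eta<0$.
- For $m\ge2$, integration by parts gives $\mathbb E[h(Q_m)]=\int_0^1\bar h(q)\,m(m-1)q(1-q)^{m-2}\,dq$. This averages $\bar h$ against a probability density that is positive on $(0,1)$, so it is less than $\eta$.
- As $m\to\infty$, we have $\mathbb E[h(Q_m)]\to h(0)=0$.

Hence $\sup_{m\ge0}\mathbb E[\psi(Q_m)]<r_B+\eta$. For large $n$, a budget-additive mechanism beats every assortment, which is a contradiction.

**Solving for $G$.** The identity $h\equiv0$ says that $-dK/K=\lambda\,dt/(1-t)$, where $\lambda=\beta(1)/\alpha(1)>0$. So $K(t)=(1-t)^\lambda$, and (12) becomes
$$G(u)=G(u-\delta)^\lambda\qquad\text{whenever }0<G(u-\delta)<1.$$
The support has no finite upper endpoint, since the identity would fail with $u$ equal to that endpoint. It has no finite lower endpoint, since the identity would fail as $u-\delta$ decreases to it. So the support is $\mathbb R$, and the identity holds for all $u$ and all $\delta>0$, with $\lambda$ depending only on $\delta$.

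Thus the increments of the continuous function $\ln(-\ln G)$ depend only on the length of the interval. This function is therefore affine, which means that $G$ is Gumbel. ∎

## Appendix D. Proofs from Section 6

*Proof of Theorem 4(a), lower bound.* Let $d=\lceil\log_2(n+1)\rceil$, and choose distinct non-zero elements $\omega_1,\ldots,\omega_n$ of the field $\mathbb F_{2^d}$. View $v_j=(\omega_j,\omega_j^3)$ as a vector in $\mathbb F_2^{2d}$.

In characteristic 2, we have $\omega^3+\omega'^3=(\omega+\omega')^3+\omega\omega'(\omega+\omega')$. For $\omega\ne\omega'$, the pair $(\omega+\omega',\ \omega^3+\omega'^3)$ thus determines $\omega\omega'$, and hence determines $\{\omega,\omega'\}$. Apply this to pairs drawn from 0 and any $k$ of the $\omega_j$. It follows that the span of any $k$ of the vectors $v_j$ has at least $k(k+1)/2$ elements.

Let $L=n+1$ and $r_j=L^j$. The buyer has class $j$ with probability $L^{-j}$, and otherwise has an empty list. A buyer of class $j$ draws a linear functional $\phi:\mathbb F_2^{2d}\to\mathbb F_2$ uniformly, subject to $\phi(v_j)=1$. The list consists of the items $i<j$ with $\phi(v_i)=0$, in increasing order, followed by $j$.

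The function $f(H)=\frac1{2d}\dim\operatorname{span}\{v_i:i\in H\}$ is increasing and submodular, so it defines an IC mechanism. For a buyer of class $j$, the items ahead of $j$ lie in the kernel of $\phi$, and $v_j$ does not. This buyer is therefore sold item $j$ with probability $1/(2d)$. Hence $\mathsf{OPT}^x\ge n/(2d)$.

Now take an assortment $\{j_1<j_2<\cdots\}$. A buyer of class $j_k$ purchases $j_k$ only if $\phi$ equals 1 on all of $v_{j_1},\ldots,v_{j_k}$. For an unconditioned uniform $\phi$, this has probability at most the reciprocal of the size of their span. Conditioning on $\phi(v_{j_k})=1$ doubles the probability, to at most $4/(k(k+1))$. These sales contribute at most $\sum_k4/(k(k+1))\le4$. All other sales contribute at most $\sum_jL^{-j}L^{j-1}\le1$. So $\mathsf{OPT}^S\le5$, and the gap is at least $n/(10d)$. ∎

*Proof of Theorem 4(a), upper bound.* Scale the prices so that $\mathsf{OPT}^S=1$. Take an IC mechanism, with its submodular function $f$. Give each pair $(\ell,j)$ with $j\in\ell$ the weight $r_jp(\ell)$, and let $H=H(\ell,j)$ be the set of items ahead of $j$ on $\ell$.

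Fix $U\subseteq N$ and a real $h\ge1$. Let $W_U(h)$ be the total weight of pairs with $j\in U$ and $|H\cap U|+1\le h$. Offer each item of $U$ independently with probability $1/h$. For each such pair, list $\ell$ buys $j$ with probability at least $\frac1h(1-\frac1h)^{h-1}\ge\frac1{eh}$. Therefore
$$W_U(h)\le eh.\tag{13}$$

Let $\pi_j=\sum_{\ell\ni j}r_jp(\ell)x_j(\ell)$ be the mechanism's revenue from item $j$, and relabel so that $\pi_1\ge\cdots\ge\pi_n$. Fix $k$ and put $\gamma=1/\ln(k+1)$. Choose $U\subseteq\{1,\ldots,k\}$ to minimize
$$f(U)-\gamma\ln(|U|+1).$$
This objective is 0 at $\emptyset$ and at most 0 at $\{1,\ldots,k\}$, so we may take $U\neq\emptyset$. For a pair with $j\in U$, submodularity, monotonicity and the choice of $U$ give
$$x_j(\ell)=f(H\cup\{j\})-f(H)\le f(U)-f(H\cap U)\le\gamma\ln\frac{|U|+1}{|H\cap U|+1}.$$
Multiply by the weights, sum over these pairs, and use (13):
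$$|U|\,\pi_k\le\sum_{j\in U}\pi_j\le\gamma\int_1^{|U|+1}W_U(h)\,\frac{dh}h\le\gamma e|U|.$$
Thus $\pi_k\le e/\ln(k+1)$. Summing over $k$ completes the proof. ∎

*Proof of Theorem 4(b).* A mechanism sells $j$ only when $j$ is on the list, so it earns at most $\mathsf{REV}[\{j\}]$ from that item. This gives the upper bound $n$.

For the lower bound, let $k=\lfloor n/2\rfloor$. Use items $1,\ldots,k$ with $r_j=2^j$, and items $d_1,\ldots,d_k$ with price 0. The list is $(d_j,1,2,\ldots,j)$ with probability $2^{-j}$, and is otherwise empty. An assortment whose cheapest positively priced item is $i$ earns at most $2^i\sum_{j\ge i}2^{-j}\le2$.

Assign the $j$'th list the items $d_j$ and $j$, with probability $1/2$ each. A truthful report gives probability $1/2$ to each non-empty proper prefix of the list, and probability 1 to the whole list. Any other report in the support gives the whole list probability at most $1/2$, because $d_i$ is not on it for $i\ne j$. So (1) holds. The revenue is $k/2$, and the gap is at least $k/4$. ∎
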